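# Gaussian Relay Broadcast Channels: Capacity at High SNR and the Limits of Decode-and-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a relay broadcast channel (RBC), the destinations of a broadcast channel also transmit in order to help each other. We determine the high-SNR sum capacity of every full-duplex Gaussian RBC with single-antenna nodes in which all destinations hear the source. The number of destinations, the gains between them and the nonsingular noise covariance are arbitrary. The gap between our bounds tends to zero as all powers grow, however slowly the relay powers grow. If some destination can be reached from all others, the limit is the capacity obtained by connecting all destinations to one decoder. For the *partially cooperative Gaussian RBC* with two destinations, we obtain bounds on the whole capacity region. With *degraded message sets*, these bounds meet at high SNR. We also settle two questions left open by Liang and Kramer. First, superposition coding with decode-and-forward does not achieve capacity for degraded message sets. For Gaussian channels, at any SNR, it does so only if the channel is physically degraded or the capacity region is a trivial triangle. Second, their inner bound for the *parallel RBC with unmatched degraded subchannels* is the capacity region for all three messages.

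## 1 Introduction

A relay broadcast channel (RBC) is a downlink whose users act as relays for one another. The basic question is how much throughput such cooperation adds. Liang and Veeravalli [2] introduced the two-destination models and solved their physically degraded cases, and more destinations were considered in [3]. Liang and Kramer [1] gave general bounds and solved the semideterministic and orthogonal cases. Cooperation over separate noiseless links was studied in [4, 5].

For Gaussian RBCs that are not physically degraded, the general results are approximations. With $K$ destinations, the cut-set bound can be approached to within $O(K\log K)$ bits [6], and to within $0.5(K+1)$ bits [7]. However, for equal gains and independent noises, even perfect cooperation adds at most $\frac12\log K$ to the sum rate. These results therefore do not say whether any of this gain is available. Nor can one presume that the cut-set bound is tight, since it is strictly loose for the Gaussian relay channel [8].

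In this paper, we determine the gain exactly at high SNR. Let $\mathcal S_d$ be the set of destinations from which destination $d$ can be reached over cooperation links. Let $\gamma_dP$ be the SNR obtained by optimally combining their observations of the source, which has power $P$. We show that the sum capacity is

$$\tfrac12\log\Big(P\max_d\gamma_d\Big)+o(1)$$

as all powers tend to infinity. The relay powers may be negligible compared with $P$, the relays share the band of the source, and the source has no feedback.

We then study the partially cooperative RBC, where destination 1 helps destination 2. For the Gaussian channel we give inner and outer bounds on the three-message region. Their gap vanishes at high SNR if destination 2 has no private message, or if the private rate of destination 1 is large.

The first of these cases is that of degraded message sets. Without a relay it was solved by Körner and Marton [9]. With a relay, [1, Theorem 7] gives two bounds that differ only in a Markov condition. Since the relay must decode every message, one might expect the decode-and-forward inner bound to be the capacity region. We show that it is not, and we identify all Gaussian channels for which it is. We also close the other gap of [1], for parallel RBCs, by proving a converse that extends El Gamal's theorem on unmatched broadcast channels [10].

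Our high-SNR schemes use one mechanism. A relay forwards its noisy observation through a causal filter. This improves the observation of another destination, but it also spends part of that destination's signal space on forwarded noise. We choose the filter so that one direction of the source signal becomes invisible to the other destination while remaining visible to the relay. The source sends the relay's private message in this direction, and the rate so gained equals the rate spent. Most of the source power carries a layer that each relay decodes and removes before filtering. The filter therefore needs only bounded power.

Several ingredients are known. Exponentially growing message signals come from feedback coding [11, 12]. The closest earlier results are [13, 14], where broadcast channels with *noiseless feedback to the source* are shown to attain the full-cooperation sum rate at high SNR. We also draw on linear relaying [16], relaying without delay [17] and interference neutralization [18]. Our Gaussian converse for two destinations uses the enhancement argument of [15, 2].

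Section 2 gives the model and Section 3 the sum capacity. Section 4 treats the partially cooperative Gaussian RBC, Section 5 degraded message sets, and Section 6 parallel RBCs. Section 7 lists what remains open. Longer proofs are in the appendices.

## 2 Channel Model

A Gaussian RBC has a source with input $X$ and $K$ destinations. Destination $k$ transmits $X_k$ and receives

$$Y_k=g_kX+\sum_{j\ne k}h_{kj}X_j+Z_k,\qquad k=1,\dots,K. \tag{1}$$

The gains are real, fixed and known, and $g_k\neq0$ for all $k$. The noise vector $(Z_1,\dots,Z_K)$ is i.i.d. over time with law $\mathcal N(0,\Sigma)$, where $\Sigma$ is nonsingular. The average power of $X$ is at most $P$, and that of $X_k$ is at most $P_k$.

The messages $W_0,W_1,\dots,W_K$ are independent and uniform, with rates $R_0,R_1,\dots,R_K$. Destination $k$ must decode $(W_0,W_k)$. The source input is a function of the messages, and $X_{ki}$ is a function of $Y_k^{i-1}$. A rate tuple is *achievable* if it is a limit of rate tuples for which the average error probability can be made to vanish. We write $R_\Sigma=R_0+\dots+R_K$ and denote its largest achievable value by $C_\Sigma$. Logarithms are natural, and $\mathcal C(x)=\frac12\log(1+x)$.

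Our schemes use a fixed number of blocks of length $n\to\infty$. We analyze each decoding step assuming that the earlier steps were correct, and then apply the union bound. A node that would exceed its energy budget stays silent. The nominal powers are strictly below the constraints, so this happens with vanishing probability.

## 3 Sum Capacity of Gaussian RBCs

Draw an edge from $j$ to $k$ if $h_{kj}\ne0$. Let $\mathcal S_d$ consist of $d$ and all destinations with a directed path to $d$. Restricting $g$ and $\Sigma$ to this set, define

$$\gamma_d=g_{\mathcal S_d}^{\mathsf T}\Sigma_{\mathcal S_d}^{-1}g_{\mathcal S_d},\qquad \gamma^*=\max_d\gamma_d .$$

**Theorem 1.** *Every Gaussian RBC satisfies $C_\Sigma\le\mathcal C(\gamma^*P)$. For each $\epsilon>0$ there are constants $A$ and $B$, depending only on $\epsilon$, the gains and $\Sigma$, such that $\min(P,P_1,\dots,P_K)\ge A$ implies*

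$$C_\Sigma\ge\tfrac12\log(\gamma^*P)-\epsilon. \tag{2}$$

*Moreover, every tuple with $R_1,\dots,R_K\ge B$ and $R_\Sigma\le\frac12\log(\gamma^*P)-\epsilon$ is then achievable.*

The proof uses linear relaying with no regard for power. A *linear core* of length $m$ assigns to each destination a strictly lower triangular $m\times m$ matrix that maps its $m$ outputs to its $m$ inputs. If the source sends $x\in\mathbb R^m$, destination $k$ then observes

$$y_k=G_kx+n_k .$$

Here $G_k$ is lower triangular with diagonal entries $g_k$, and $n_k$ is Gaussian with nonsingular covariance. Define

$$J_k=G_k^{\mathsf T}\operatorname{Cov}(n_k)^{-1}G_k,\qquad \Gamma=\sup\frac1m\log\det\Big(\sum_kq_kJ_k\Big), \tag{3}$$

where the supremum is over all $m$, all linear cores and all probability vectors $q$.

**Lemma 1.** *The achievability statements of Theorem 1 hold with $\log\gamma^*$ replaced by any real number less than $\Gamma$.*

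**Lemma 2.** *If some destination can be reached from all others, then $\Gamma\ge\log(g^{\mathsf T}\Sigma^{-1}g)$.*

These lemmas are proved in Appendices A and B.

*Proof of Theorem 1.* Choose $d$ with $\gamma_d=\gamma^*$. Let the destinations outside $\mathcal S_d$ be silent and give them weight $q_k=0$. Lemma 2 applied to $\mathcal S_d$ gives $\Gamma\ge\log\gamma^*$, and Lemma 1 gives achievability.

For the converse, fix any $d$. No edge enters $\mathcal S_d$ from outside. Hence the sequences $g_kX+Z_k$, $k\in\mathcal S_d$, recursively determine all inputs and outputs of the destinations in $\mathcal S_d$, and so they suffice to decode $(W_0,W_d)$. Since $X^n$ depends only on the messages, these sequences have a sufficient statistic that is the output of a scalar channel with gain $\sqrt{\gamma_d}$ and unit noise. That channel is stochastically degraded with respect to one with gain $\sqrt{\gamma^*}$. A single receiver with gain $\sqrt{\gamma^*}$ can therefore simulate all $K$ decoders and recover every message. Thus $R_\Sigma\le\mathcal C(\gamma^*P)$. □

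**Remark 1.** *Let $g_k=1$ and $\Sigma=I$, and let the cooperation graph be any tree directed toward its root. Then $C_\Sigma=\frac12\log(KP)+o(1)$, even if $P_k=\log P$ for all $k$. Without cooperation, $C_\Sigma=\frac12\log P+o(1)$.*

## 4 Partially Cooperative Gaussian RBCs

Suppose now that $K=2$ and only destination 1, the relay, transmits. After scaling,

$$Y_1=X+Z_1,\qquad Y_2=X+X_1+Z_2, \tag{4}$$

where $Z_k$ has variance $N_k$ and $\mathsf E[Z_1Z_2]=\kappa$. Set

$$w=\frac{N_2-\kappa}{N_1+N_2-2\kappa},\qquad \bar Z=wZ_1+(1-w)Z_2,\qquad N=\operatorname{Var}\bar Z=\frac{N_1N_2-\kappa^2}{N_1+N_2-2\kappa}.$$

Then $\bar Z$ is independent of $Z_2-Z_1$, and $N\le\min(N_1,N_2)$. Destination 2 is physically degraded exactly when $\kappa=N_1$, in which case $N=N_1$. Define

$$\nu_k(R)=N+(N_k-N)e^{-2R},\qquad V(\beta)=P+P_1+2\sqrt{(1-\beta)PP_1}+N_2 .$$

**Theorem 2.** *Every achievable triple satisfies, for some $\beta\in[0,1]$,*

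$$R_0+R_1+R_2\le\frac12\log\min\left\{\frac{\beta P+N_1}{\nu_1(R_2)},\ \frac{V(\beta)}{\nu_2(R_1)}\right\}. \tag{12}$$

*Proof.* Let $\hat X_i=\mathsf E[X_i\mid Y_1^{i-1}]$, and define $\beta$ by $\beta P=\frac1n\sum_i\mathsf E(X_i-\hat X_i)^2$. Then $\frac1n\sum_i\mathsf E\hat X_i^2\le(1-\beta)P$ and $\mathsf E[X_iX_{1i}]=\mathsf E[\hat X_iX_{1i}]$. The Cauchy–Schwarz and maximum entropy inequalities give

$$\tfrac1nh(Y_1^n)\le\tfrac12\log2\pi e(\beta P+N_1),\qquad \tfrac1nh(Y_2^n)\le\tfrac12\log2\pi eV(\beta).$$

Let $\{j,k\}=\{1,2\}$, $S_i=(W_0,W_k,Y_1^{i-1},Y_2^{i-1})$ and $\bar Y_i=X_i+\bar Z_i$. Given $S_i$, the pair $(Y_{1i},Y_{2i})$ is equivalent to $\bar Y_i$ together with the independent noise $Z_{2i}-Z_{1i}$. Fano's inequality, applied to both outputs, gives

$$R_j\le\frac1n\sum_ih(\bar Y_i\mid S_i)-\tfrac12\log2\pi eN+o(1).$$

Up to a function of $S_i$, the output $Y_{ki}$ is $\bar Y_i$ plus independent Gaussian noise of variance $N_k-N$. The conditional entropy power inequality and the convexity of $x\mapsto\log(e^{2x}+c)$, $c\ge0$, give

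$$\tfrac1nh(Y_k^n\mid W_0,W_k)\ge\frac1n\sum_ih(Y_{ki}\mid S_i)\ge\tfrac12\log\big(2\pi e\,e^{2R_j}\nu_k(R_j)\big)-o(1).$$

Substitute these bounds into $n(R_0+R_k)\le I(W_0,W_k;Y_k^n)+o(n)$ for $k=1,2$. Passing to a subsequence along which $\beta$ converges gives (12). □

For independent noises and $R_2=0$, this is essentially the outer bound of [2]. The new result is that it can be approached.

**Theorem 3.** *For each $\epsilon>0$ there is a constant $A$, depending only on $\epsilon,N_1,N_2,\kappa$, with the following property. If $P,P_1\ge A$ and $(R_0,R_1,R_2)$ satisfies (12) for some $\beta$, then some achievable triple $(R_0',R_1',R_2')$ has $R_k'\le R_k$ for all $k$ and*

$$R'_\Sigma\ge R_\Sigma-\Delta-\epsilon,\qquad \Delta=\mathcal C\!\left(\frac{N_2-N}{N}\,e^{-2R_1}\big(1-e^{-2R_2}\big)\right). \tag{13}$$

*Proof.* See Appendix C. □

**Remark 2.** *The term $\Delta$ is zero when $R_2=0$ and decays exponentially in $R_1$. The capacity region is thus determined at high SNR except in the strip where $R_1$ is bounded and $R_2>0$. This strip contains the Gaussian relay channel.*

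**Remark 3.** *The relay's private message is essential to the gain. If $R_1=0$ and $P_1=o(P)$, then (12) gives $R_\Sigma\le\frac12\log(P/N_2)+o(1)$, which destination 2 achieves without help.*

## 5 Partially Cooperative RBCs with Degraded Message Sets

Let $R_2=0$, so that the relay must decode everything that is sent. For $\nu\in\{N,N_1\}$, let $\mathcal O(\nu)$ be the set of nonnegative pairs such that, for some $\beta\in[0,1]$,

$$R_0+R_1\le\mathcal C\Big(\frac{\beta P}{N_1}\Big),\qquad R_0+R_1\le\frac12\log\frac{V(\beta)}{\nu+(N_2-\nu)e^{-2R_1}}. \tag{14}$$

Theorems 2 and 3 give the following capacity result.

**Corollary 1.** *The capacity region of (4) with degraded message sets is contained in $\mathcal O(N)$. Its Hausdorff distance from $\mathcal O(N)$ tends to zero as $\min(P,P_1)\to\infty$.*

Liang and Kramer [1, Theorem 7] showed that superposition coding with decode-and-forward achieves the union $\mathcal R_{DF}$, over all $p(t,x_1,x)$, of the regions

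$$\begin{aligned}
R_0&\le I(T,X_1;Y_2),\\
R_0+R_1&\le I(X;Y_1|X_1),\\
R_0+R_1&\le I(X;Y_1|T,X_1)+I(T,X_1;Y_2).
\end{aligned} \tag{15}$$

As usual, this extends to Gaussian channels with power constraints. Their outer bound consists of the same inequalities, but allows $T$ to depend also on $Y_1$.

If $N_1<N_2$, then

$$\mathcal R_{DF}=\mathcal O(N_1). \tag{16}$$

Indeed, Gaussian inputs give $\mathcal R_{DF}\supseteq\mathcal O(N_1)$; this is the case $h=0$ of Appendix D. Conversely, $\mathcal R_{DF}$ does not depend on $\kappa$, and for $\kappa=N_1$ it lies in $\mathcal O(N_1)$ by Theorem 2. Decode-and-forward thus leaves $N_1$ in the place where capacity has $N$. The next theorem shows that it is suboptimal at finite SNR as well.

**Theorem 4.** *Let $P,P_1>0$. The region $\mathcal R_{DF}$ is the capacity region of (4) with degraded message sets if and only if*

$$\kappa=N_1\qquad\text{or}\qquad P_1\ge P\,\frac{N_2-N_1}{N_1}. \tag{17}$$

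*Suppose that (17) fails. Then for every $(R_0,R_1)\in\mathcal R_{DF}$ with $R_0,R_1>0$ and $R_0+R_1<\mathcal C(P/N_1)$, the pair $(R_0+\eta,R_1)$ is achievable for some $\eta>0$.*

*Proof.* If $\kappa=N_1$, then $N=N_1<N_2$, and the claim follows from (16) and Theorem 2. If the second condition in (17) holds, take $T=X$ with $X$ and $X_1$ independent and Gaussian. This achieves the whole triangle $R_0+R_1\le\mathcal C(P/N_1)$, which is an outer bound.

Suppose that (17) fails, so that $N_1<N_2$. The last statement is proved in Appendix D. We have $V(1)/N_2<1+P/N_1$, so the largest $R_0$ in $\mathcal O(N_1)$ at $R_1=0$ is less than $\mathcal C(P/N_1)$. Since $\mathcal O(N_1)$ is compact, the last statement applies to its boundary points with small $R_1>0$. Hence $\mathcal R_{DF}$ is not the capacity region. □

The effect is not special to Gaussian channels. In the following example, rates and entropies are in bits.

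**Example 1.** Let $X=(X^a,X^b,X^c)\in\{0,1\}^3$ and $X_1\in\{0,1\}$, and let

$$Y_1=(S,\ X^b,\ X^c),\qquad Y_2=(X^a\oplus S,\ X^b\oplus X_1,\ \tilde X^c).$$

Here $S$ is a uniform noise bit, and $\tilde X^c$ is $X^c$ erased independently with probability $1/2$. The cut-set bounds are

$$R_0\le3/2,\qquad R_0+R_1\le2. \tag{18}$$

To achieve them, the relay sends $X_{1i}=S_{i-1}$ and the source sets $X^a_{i-1}=X^b_i\oplus X^d_i$, where $X_i^d$ is a new input bit. Destination 2 adds its first output at time $i-1$ to its second output at time $i$ and obtains $X^d_i$. This creates a broadcast channel with outputs $(X^b,X^c)$ and $(X^d,\tilde X^c)$. Superposition coding [9] with uniform inputs and cloud center $(X^c,X^d)$ achieves (18), which is therefore the capacity region.

In (15), on the other hand, $X^a\oplus S$ is independent of $(T,X,X_1)$ and of the rest of $Y_2$. With $\lambda=H(X^b,X^c|T,X_1)$, we obtain $I(T,X_1;Y_2)\le(3-\lambda)/2$ and $I(X;Y_1|T,X_1)=\lambda$. Hence $2R_0+R_1\le3$ on $\mathcal R_{DF}$, which excludes the achievable pair $(3/2,1/2)$. Finally, independent uniform inputs and $T=(X,Y_1)$ place $(2,0)$ in the outer bound of [1, Theorem 7]. Neither bound of that theorem is tight.

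## 6 Parallel RBCs with Unmatched Degraded Subchannels

Consider the discrete memoryless RBC of [1, Definition 3]. It has inputs $X=(X_a,X_b)$ and $X_1=(X_{1a},X_{1b})$, and transition law

$$p(y_{1a}|x_a,x_{1a})\,p(y_{2a}|y_{1a},x_{1a})\;p(y_{2b}|x_b,x_{1b})\,p(y_{1b}|y_{2b},x_{1b}).$$

Its capacity was found in [1] for $R_2=0$ and for $R_0=R_1=0$.

**Theorem 5.** *The capacity region is the closure of the union, over $p(t_a,x_a,x_{1a})p(t_b,x_b,x_{1b})$, of the nonnegative triples satisfying*

$$\begin{aligned}
R_0&\le I(T_a;Y_{1a}|X_{1a})+I(T_b;Y_{1b}|X_{1b}),\\
R_0+R_1&\le I(X_a;Y_{1a}|X_{1a})+I(T_b;Y_{1b}|X_{1b}),\\
R_\Sigma&\le I(X_a;Y_{1a}|X_{1a})+I(T_b;Y_{1b}|X_{1b})+I(X_b;Y_{2b}|T_b,X_{1b}),\\
R_0&\le I(T_a,X_{1a};Y_{2a})+I(T_b,X_{1b};Y_{2b}),\\
R_0+R_2&\le I(T_a,X_{1a};Y_{2a})+I(X_b,X_{1b};Y_{2b}),\\
R_\Sigma&\le I(T_a,X_{1a};Y_{2a})+I(X_b,X_{1b};Y_{2b})+I(X_a;Y_{1a}|T_a,X_{1a}).
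\end{aligned} \tag{19}$$

*Proof.* Achievability is [1, Theorem 10]. The converse is given in Appendix E. □

The converse conditions only on present and past outputs, as converses with feedback do. For a related result on broadcast channels with feedback, see [23].

## 7 Conclusions

At high SNR, in-band cooperation with arbitrarily small relative power gives the full benefit of combining all observations that can reach one destination. The cost of forwarding noise is recovered as private rate for the relays. With two destinations, the same mechanism gives the high-SNR capacity region for degraded message sets. It also shows that a relay which decodes every message should still forward part of its raw observation.

Theorems 1 and 3 are asymptotic. Our filters have a large dynamic range and use exact knowledge of the gains, so the constant $A$ is very large. We have not determined the Gaussian capacity region at finite SNR, the strip of Remark 2, or the general discrete memoryless region for degraded message sets. Sources with several antennas also remain open.

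## Appendix

## A Proof of Lemma 1

We use the following duality theorem [19, 20]. Consider a broadcast channel $y_k=H_k\tilde x+z_k$ with $z_k\sim\mathcal N(0,I)$, and matrices $Q_k\succeq0$ with $\sum_k\operatorname{tr}Q_k\le m$. Then dirty paper coding, with a Gaussian input whose covariance $\tilde\Lambda$ has trace at most $m$, achieves the sum rate $\frac12\log\det(I+\sum_kH_k^{\mathsf T}Q_kH_k)$.

Fix a linear core, a probability vector $q$ and $\delta\in(0,1)$. Transmission takes place in $m$ blocks of length $n$, and the core is applied to each of the $n$ coordinates.

*Core layer.* Destination $k$ can compute $\xi_k=G_k^{-1}y_k$, which is $x$ plus noise of covariance $J_k^{-1}$. Put

$$\Lambda=\delta^{-1}\sum_kJ_k^{-1},\qquad x=\Lambda^{1/2}\tilde x .$$

Apply the duality theorem with $H_k=J_k^{1/2}\Lambda^{1/2}$ and $Q_k=q_kI$. We obtain private rates whose sum, per $m$ channel uses, is at least

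$$\tfrac12\log\det\Lambda+\tfrac12\log\det\Big(\sum_kq_kJ_k\Big). \tag{20}$$

These rates, and the powers used by the core, do not depend on $P,P_1,\dots,P_K$. Since $J_k^{-1}\preceq\delta\Lambda$, every $k$ satisfies

$$\operatorname{Cov}(\xi_k)\preceq\Omega:=\Lambda^{1/2}(\tilde\Lambda+\delta I)\Lambda^{1/2},\qquad \det\Omega\le(1+\delta)^m\det\Lambda. \tag{21}$$

The determinant bound is the arithmetic–geometric mean inequality.

Let $b_t$ be the error variance of the best linear prediction of coordinate $t$ from the earlier coordinates under covariance $\Omega$. Then $\prod_tb_t=\det\Omega$. By (21), the same predictor applied to $\xi_k$ has error variance at most $b_t$. The core codewords are typical, so with high probability the empirical error power in block $t$ is at most $b_t+o(1)$.

*Top layer.* In block $t$, the source adds an independent Gaussian codeword $c_t$ of power $(1-\delta)P$. Every destination decodes $c_t$ at the end of the block, subtracts $g_kc_t$, and feeds only the remainder to its core filter.

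Suppose that $c_1,\dots,c_{t-1}$ were decoded correctly. Destination $k$ then receives $g_kc_t+y_{k,t}$. Because $G_k$ is triangular, it knows $\xi_{k,1},\dots,\xi_{k,t-1}$ and can compute $c_t+\xi_{k,t}$. It subtracts the prediction of $\xi_{k,t}$. The remaining noise is independent of $c_t$, so nearest-neighbor decoding succeeds at every rate below $\frac12\log((1-\delta)P/b_t)$ [21].

Adding these rates to (20) and using (21), the total rate per channel use is at least

$$\frac12\log P+\frac1{2m}\log\det\Big(\sum_kq_kJ_k\Big)+\frac12\log\frac{1-\delta}{1+\delta}.$$

All power constraints hold strictly once $A$ is large enough. Every destination decodes the top layer, so its rate can be divided arbitrarily among the messages. Take $B$ to be the largest core rate, and choose the core, $q$ and $\delta$ to approach $\Gamma$. □

## B Proof of Lemma 2

We use induction on $K$. For $K=1$ the claim is immediate. Otherwise, let $d$ be reachable from all destinations and pick $j\ne d$.

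*Step 1: a reduced channel.* If destination $j$ could transmit $cY_j$ without delay, the other destinations would see an RBC with parameters

$$g_k'=g_k+ch_{kj}g_j,\qquad h'_{ki}=h_{ki}+ch_{kj}h_{ji}\quad(i\neq k),\qquad Z_k'=Z_k+ch_{kj}Z_j .$$

Here each destination has subtracted the echo of its own input. The noise covariance $\Sigma'$ is nonsingular.

Call $c$ *admissible* if all $g'_k$ are nonzero, and if $h'_{ki}\neq0$ whenever $h_{ki}\neq0$ or $h_{kj}h_{ji}\neq0$. All but finitely many $c$ are admissible. For such $c$, destination $d$ remains reachable from all others in the reduced channel.

The quantity $g^{\mathsf T}\Sigma^{-1}g$ is the maximum of $(\lambda^{\mathsf T}g)^2/(\lambda^{\mathsf T}\Sigma\lambda)$ over $\lambda\neq0$. The quantity $g'^{\mathsf T}\Sigma'^{-1}g'$ is the maximum of the same ratio over the hyperplane

$$\lambda_j=c\sum_{k\ne j}\lambda_kh_{kj}.$$

Some $h_{kj}$ is nonzero because $j$ reaches $d$. The union of these hyperplanes over admissible $c$ is therefore dense, and

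$$\sup_{c\text{ admissible}}g'^{\mathsf T}\Sigma'^{-1}g'=g^{\mathsf T}\Sigma^{-1}g. \tag{22}$$

Let $\Gamma'$ be the value of (3) for the reduced channel. By (22) and the induction hypothesis, it suffices to prove $\Gamma\ge\Gamma'$.

*Step 2: a causal filter that acts without delay on a hyperplane.* Fix an integer $L\ge2$ and a number $M>1$. Let $\Phi$ be the strictly lower triangular $L\times L$ matrix with $\Phi_{\ell s}=-M^{\ell-s}$ for $s<\ell$. Then

$$\Phi=I-b\,b'^{\mathsf T}+E,\qquad b_\ell=M^\ell,\quad b'_s=M^{-s},$$

where $E_{\ell s}=M^{\ell-s}$ for $s>\ell$ and $E_{\ell s}=0$ otherwise. In particular, $\|E\|\le1/(M-1)$. Let $\hat b=b/\|b\|$, and choose $Q$ so that $[\,Q\ \ \hat b\,]$ is an orthogonal matrix. Then

$$Q^{\mathsf T}\Phi=Q^{\mathsf T}+Q^{\mathsf T}E. \tag{23}$$

*Step 3: lifting a core.* Take a core of length $m$ for the reduced channel, with matrices $J_k'$ and weights $q_k$, $k\ne j$. We construct a core of length $mL$ for the original channel. It consists of $m$ rounds of $L$ channel uses. Write the signals of round $t$ as vectors in $\mathbb R^L$, and decompose the source signal as $x(t)=Qx'(t)+\hat b\,x''(t)$.

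- Destination $j$ sends $X_j(t)=c\,\Phi Y_j(t)$.
- Destination $k\neq j$ forms $Y_k'(t)=Q^{\mathsf T}\big(Y_k(t)-ch_{kj}h_{jk}X_k(t)\big)$. It applies its given core filter to $Y'_k(1),\dots,Y'_k(t-1)$, separately in each of the $L-1$ coordinates, to obtain $X_k'(t)$. It sends $X_k(t)=QX'_k(t)$.

All these maps are linear and strictly causal. From (1) and (23),

$$\begin{aligned}
Y_j(t)&=g_jx(t)+\sum_{i\ne j}h_{ji}QX_i'(t)+Z_j(t),\\
Y_k'(t)&=g_k'x'(t)+\sum_{i\ne j,k}h'_{ki}X_i'(t)+Q^{\mathsf T}Z_k'(t)+ch_{kj}Q^{\mathsf T}E\,Y_j(t).
\end{aligned} \tag{24}$$

In the basis $[\,Q\ \ \hat b\,]$ the noises remain i.i.d. over coordinates. In that basis, the finite recursion (24) depends on $M$ only through $Q^{\mathsf T}E[\,Q\ \ \hat b\,]$, which tends to zero as $M\to\infty$. The limiting recursion consists of $L-1$ independent copies of the given core, driven by $x'$. Furthermore,

$$\hat b^{\mathsf T}Y_j(t)=g_jx''(t)+\hat b^{\mathsf T}Z_j(t).$$

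Linear processing of $y_k$ can only decrease $J_k$ in the positive semidefinite order. Hence, in the coordinates $(x',x'')$ and as $M\to\infty$,

$$J_k\succeq\big(J_k'\otimes I_{L-1}\big)\oplus0+o(1)\quad(k\neq j),\qquad J_j\succeq0\oplus\frac{g_j^2}{\Sigma_{jj}}I_m .$$

Give weight $1/L$ to $j$ and weight $(1-1/L)q_k$ to each $k\ne j$. Letting $M\to\infty$, we obtain

$$\Gamma\ge\frac{L-1}{L}\left[\log\Big(1-\frac1L\Big)+\frac1m\log\det\sum_{k\ne j}q_kJ_k'\right]+\frac1L\log\frac{g_j^2}{L\Sigma_{jj}} .$$

Letting $L\to\infty$ and taking the supremum over the given core and its weights yields $\Gamma\ge\Gamma'$. □

## C Proof of Theorem 3

Fix a small $\delta>0$, and choose $B$ so that $(N_1+N_2)e^{-2B}\le\delta N$. For the given triple, define

$$r_k=\min(R_k,B),\qquad a=e^{r_1},\qquad \mu=a-1/a,\qquad \tau=\nu_2(r_1)\,(e^{2r_2}-1).$$

*The core.* For $t=0,\dots,m-1$, the source sends $F_t=a^t\Theta+U_t$. The variables $\Theta,U_0,\dots,U_{m-1}$ are independent and Gaussian, with

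$$\operatorname{Var}\Theta=(a^2-1)(\tau+N),\qquad \operatorname{Var}U_t=\tau .$$

The relay receives $y_{1,t}=F_t+Z_{1,t}$ and transmits $-u_t$. Destination 2 receives $y_{2,t}=F_t-u_t+Z_{2,t}$ and computes $v_t$. Here $u_0=v_0=0$ and

$$u_{t+1}=au_t+w\mu\,(y_{1,t}-u_t),\qquad v_{t+1}=v_t/a+(1-w)\mu\,y_{2,t}.$$

Put $\varepsilon_t=a^t\Theta-u_t-v_t$ and $\tilde y_t=y_{2,t}-v_t$. Direct substitution gives

$$\varepsilon_{t+1}=\varepsilon_t/a-\mu(U_t+\bar Z_t),\qquad \tilde y_t=\varepsilon_t+U_t+Z_{2,t}. \tag{25}$$

Thus $u_t+v_t$ tracks $a^t\Theta$ through the combined noise $\bar Z$, although neither destination observes that combination.

By (25), $\operatorname{Var}\varepsilon_t=(a^2-1)(\tau+N)$ for all $t$. Since $\mathsf E[\bar ZZ_2]=N$, we also have $\operatorname{Cov}(\varepsilon_{t+1},\tilde y_t)=0$. By induction, the $\tilde y_t$ are independent, with variance

$$\sigma_2^2=a^2\big(\tau+\nu_2(r_1)\big)=e^{2r_1+2r_2}\,\nu_2(r_1). \tag{26}$$

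The relay predicts its own output by $\hat y_0=0$ and $\hat y_{t+1}=\hat y_t/a+\mu y_{1,t}$. The error $a^t\Theta-\hat y_t$ obeys the first recursion in (25) with $Z_1$ in place of $\bar Z$. Its variance is therefore at most $(a^2-1)(\tau+N_1)$. Hence $y_{1,t}-\hat y_t$ has variance at most

$$\sigma_1^2=a^2(\tau+N_1)=e^{2r_1+2r_2}\Big[\nu_1(r_2)+(N_2-N)e^{-2r_1}(1-e^{-2r_2})\Big]. \tag{27}$$

*Core rates.* Use each core variable for a block of $n$ channel uses. Let an i.i.d. Gaussian codebook for $\Theta$ carry data for destination 1, and let one for $U=(U_0,\dots,U_{m-1})$ carry data for destination 2. Each decoder treats the other codeword as noise. Destination 1 gets the rate

$$\frac1mI(\Theta;y_1)=\frac1m\,\mathcal C\Big(\frac{\tau+N}{\tau+N_1}(a^{2m}-1)\Big)\ge r_1-\frac1{2m}\log\frac{N_1}N .$$

Given $U$, (25) shows that $\tilde y_t$ has variance $a^2\nu_2(r_1)+a^{-2t}(a^2-1)\tau$. The map from $y_2$ to $\tilde y$ is invertible, so destination 2 gets the rate

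$$\frac1mI(U;y_2)\ge\frac1{2m}\sum_t\log\frac{\sigma_2^2}{a^2\nu_2(r_1)+a^{-2t}(a^2-1)\tau}\ge r_2-\frac{\tau}{2mN}.$$

The last step uses $\log(1+x)\le x$ and $\sum_ta^{-2t}(a^2-1)\le a^2$.

Since $(r_1,r_2)\in[0,B]^2$, a single value of $m$ makes both losses at most $\delta$ for all triples. Likewise, a single constant $\Pi\ge N_2$ bounds the variances of all $F_t$, $u_t$ and $y_{2,t}$.

*Top layer.* Let $\beta_0=N/(2N_2)$ and assume $P\ge2N_1N_2/N$. At $\beta=\beta_0$, the first term of the minimum in (12) is at most $P/N_2$, while the second is at least $P/N_2$. The first term increases with $\beta$, so we may assume $\beta\ge\beta_0$.

We repeat the $m$-block frame many times and superimpose decode-and-forward with binning [22].

- In each block, the source adds a new Gaussian codeword of rate $\rho$ and power $P'=(1-\delta)\beta P$.
- The source and relay coherently send a Gaussian codeword carrying the bin index of the previous block's new message. They use powers $(1-\delta)(1-\beta)P$ and $(1-\delta)P_1$. Its received power is $V'=(1-\delta)\big(\sqrt{(1-\beta)P}+\sqrt{P_1}\big)^2$.

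One final block delivers the last bin index, at a negligible cost in rate.

At the end of each block, the relay removes the coherent codeword and $\hat y_t$, and decodes the new codeword. It then recovers $y_{1,t}$ and updates $u_t$. This succeeds if $\rho<\mathcal C(P'/\sigma_1^2)$.

Destination 2 first decodes each bin index, treating everything else as noise. It then decodes the new codewords in order. For each one it subtracts the coherent codeword and $v_t$, and uses the bin index from the following block. This succeeds if

$$\rho<\mathcal C(P'/\sigma_2^2)+\mathcal C\big(V'/(P'+\Pi)\big).$$

Choose $A\ge2N_1N_2/N$ so large that $\Pi<\delta A$ and $P'\ge(1-\delta)(P'+\Pi)$ whenever $P\ge A$. The power constraints then hold strictly. Since $\sigma_1^2\ge N_1$ and $P'+V'+\Pi\ge(1-\delta)V(\beta)$, we can approach a rate $\rho\ge0$ with

$$\rho\ge\frac12\log\min\Big\{\frac{\beta P+N_1}{\sigma_1^2},\ \frac{V(\beta)}{\sigma_2^2}\Big\}+\log(1-\delta).$$

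By the choice of $B$, we have $\nu_2(r_1)\le(1+\delta)\nu_2(R_1)$. Using also $\nu_1\ge N$, the bracket in (27) is at most $(1+\delta)e^{2\Delta}\nu_1(R_2)$. Now (12), (26) and (27) give

$$\rho\ge R_\Sigma-r_1-r_2-\Delta-O(\delta).$$

Both destinations decode the top layer, so it can be divided arbitrarily among the remaining demands $R_0$, $R_1-r_1$ and $R_2-r_2$. The total shortfall is at most $\Delta+O(\delta)$, uniformly over all triples. □

## D Proof of the Strict Improvement in Theorem 4

Define $s$ and $S$ by $R_1=\mathcal C(s/N_1)$ and $R_0+R_1=\mathcal C(S/N_1)$. Then $0<s<S<P$. Since $V$ is decreasing, (14) and (16) imply

$$R_0\le\frac12\log\frac{V}{s+N_2},\qquad V:=V(S/P). \tag{28}$$

Put $c=\sqrt{P_1/(P-S)}$, so that $V=S+N_2+(1+c)^2(P-S)$.

Group the channel uses in pairs, indexed by superscripts. Let $D\in\mathbb R^2$ be an input that the relay chooses before the pair begins, and let the relay transmit

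$$cD+\Big(0,\ h\,\big(Y_1^{(1)}-D^{(1)}\big)\Big),$$

where $h$ is a small real number. This defines a memoryless RBC on pairs, with source input $X$ and relay input $D$. We apply (15) to it with $X=D+T+F$, where $D,T,F$ are independent zero-mean Gaussian vectors.

Let $M(x)=\begin{pmatrix}1&x\\x&1+x^2\end{pmatrix}$, which has determinant one. Choose

$$\operatorname{Cov}(T+F)=(S+N_1)M(h/c)-N_1I,\qquad \operatorname{Cov}(F)=(s+N_1)M(-h)-N_1I .$$

The output $Y_2$ equals $(1+c)D$ plus a term independent of $D$. Choose $\operatorname{Cov}(D)$ so that $\operatorname{Cov}(Y_2)=VI$. At $h=0$, the covariances of $D,T,F$ are $(P-S)I$, $(S-s)I$ and $sI$. They are therefore positive definite for small $h$.

*Powers.* Let $p=(h/c)^2(S+N_1)$. The term of $Y_2$ that is independent of $D$ has total variance $2S+2N_2+(1+c)^2p$. Hence $\operatorname{tr}\operatorname{Cov}(D)=2(P-S)-p$. Per pair, the source uses energy

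$$(2S+p)+\operatorname{tr}\operatorname{Cov}(D)=2P,$$

and the relay uses

$$c^2\operatorname{tr}\operatorname{Cov}(D)+h^2(S+N_1)=2c^2(P-S)=2P_1 .$$

*Rates.* Because $\det M(x)=1$,

$$\tfrac12I(X;Y_1|D)=\mathcal C(S/N_1),\qquad \tfrac12I(X;Y_1|T,D)=\mathcal C(s/N_1).$$

Given $(T,D)$, the random part of $Y_2$ is

$$\Big(F^{(1)}+Z_2^{(1)},\ \ F^{(2)}+h\big(F^{(1)}+Z_1^{(1)}\big)+Z_2^{(2)}\Big).$$

Both entries have variance $s+N_2$, and their covariance is $h(\kappa-N_1)$. Therefore

$$\tfrac12I(T,D;Y_2)=\frac14\log\frac{V^2}{(s+N_2)^2-h^2(\kappa-N_1)^2}. \tag{29}$$

Fix a small $h\neq0$. Since $\kappa\ne N_1$, (29) strictly exceeds the right side of (28). The first and third inequalities of (15) thus hold strictly at $(R_0,R_1)$, and the second holds with equality. Increasing $S$ slightly makes all three strict. By continuity they remain strict after a small reduction of both powers and a small increase of $R_0$. □

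## E Proof of the Converse for Theorem 5

Let $S_i=(Y_1^{i-1},Y_2^{i-1})$, where $Y_k=(Y_{ka},Y_{kb})$. The relay input at time $i$ is a function of $S_i$. Define

$$T_{ai}=(W_0,W_2,S_i,Y_{2bi}),\qquad T_{bi}=(W_0,W_1,S_i,Y_{1ai}).$$

The two subchannels have independent noise. Hence $T_{ai}\to(X_{ai},X_{1ai})\to(Y_{1ai},Y_{2ai})$ is a Markov chain, and likewise for subchannel $b$. We drop the index $i$ inside sums.

Let $M$ be either $W_0$ or $(W_0,W_1)$. The chain rule and the fact that conditioning does not increase entropy give

$$\begin{aligned}
I(M;Y_1^n)&\le\sum_i\big[H(Y_{1a}|X_{1a})+H(Y_{1b}|X_{1b})-H(Y_{1a},Y_{1b}|M,S)\big]\\
&\le\sum_i\big[I(M,S;Y_{1a}|X_{1a})+I(T_b;Y_{1b}|X_{1b})\big].
\end{aligned} \tag{30}$$

For $M=W_0$, the first term is at most $I(T_a;Y_{1a}|X_{1a})$. For $M=(W_0,W_1)$, it is at most $I(X_a;Y_{1a}|X_{1a})$. With Fano's inequality, these give the first two bounds in (19).

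By degradedness, $(Y_{2a},Y_{1b})$ is independent of the messages given $(S,Y_{1a},Y_{2b})$. Therefore

$$\begin{aligned}
I(W_2;Y_1^n,Y_2^n|W_0,W_1)&=\sum_iI(W_2;Y_{1a},Y_{2b}|W_0,W_1,S)\\
&\le\sum_i\big[I(X_a;Y_{1a}|W_0,W_1,S)+I(X_b;Y_{2b}|T_b,X_{1b})\big].
\end{aligned} \tag{31}$$

Add (31) to (30) with $M=(W_0,W_1)$. The two terms for subchannel $a$ sum to $I(X_a;Y_{1a}|X_{1a})$, which gives the third bound.

Now let $M$ be either $W_0$ or $(W_0,W_2)$. Expanding subchannel $b$ first, we obtain in the same way

$$\begin{aligned}
I(M;Y_2^n)&\le\sum_i\big[I(M,S;Y_{2b})+I(T_a,X_{1a};Y_{2a})\big],\\
I(W_1;Y_1^n,Y_2^n|W_0,W_2)&\le\sum_i\big[I(X_b;Y_{2b}|W_0,W_2,S)+I(X_a;Y_{1a}|T_a,X_{1a})\big].
\end{aligned}$$

The term $I(M,S;Y_{2b})$ is at most $I(T_b,X_{1b};Y_{2b})$ for $M=W_0$, and at most $I(X_b,X_{1b};Y_{2b})$ in either case. This gives the fourth and fifth bounds. For $M=(W_0,W_2)$, the terms for subchannel $b$ in the two lines sum to $I(X_b,X_{1b};Y_{2b})$, which gives the sixth.

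Finally, append a uniform time index to both $T_a$ and $T_b$. Each averaged term is then at most the corresponding term of (19). Each term depends on the distribution of only one subchannel, so the joint distribution may be replaced by the product of its two marginals. □
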